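\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\cx}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\js}{\langle s\rangle}

\title[An Extra Variable and the Concentration Principle]{An Extra Variable and the Concentration Principle for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maridakis' concentration principle says that, under an algebraic condition on a bundle map $\A$, the low eigensections of an elliptic family $D_s=D+s\A$ decay with all their derivatives away from the singular set $Z_\A$ as $|s|\to\infty$. We give a short proof. The condition makes the single operator $D-i\A\,\partial_t$ on $X\times\R$ elliptic away from $Z_\A\times\R$, and the whole principle is read off from the interior elliptic estimate for $e^{ist}\xi$. The proof uses no Weitzenb\"ock formula, cutoff functions, induction or bootstrapping.
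\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a first order elliptic operator with symbol $\sigma$ on a closed manifold $X$, and let $\A$ be a bundle map. In Witten's Morse theory \cite{w} and in Taubes' proof of the Riemann--Roch theorem \cite{ta}, the solutions of an equation
\[
D_s\xi\ =\ (D+s\A)\xi\ =\ 0
\]
collect, for large $s$, near the set $Z_\A$ where $\A$ is not invertible. The main theorem of Maridakis' paper \cite{m1}, the \emph{concentration principle}, says that this happens whenever
\begin{equation}
\label{cond}
\A^*\sigma(u)\ =\ \sigma(u)^*\A\qquad\text{for all } u\in T^*X.
\end{equation}
It has two parts. Approximate solutions are small in $L^2$ away from $Z_\A$ \cite[Proposition~2.4]{m1}. Low eigensections decay there in every $C^{\ell,\alpha}$ norm, faster than any power of $s$ \cite[Corollary~2.6]{m1}. This note proves both parts at once, under the same hypotheses.

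The idea is to regard $s$ as the frequency in a new variable $t$. The family $D_s$ is then the action of one operator
\[
P\ =\ D-i\A\,\partial_t
\]
on sections of the form $e^{ist}\xi$, and \eqref{cond} makes $P$ elliptic wherever $\A$ is invertible. An elliptic estimate controls all derivatives of $e^{ist}\xi$, including those in $t$. Each of these is a factor of $s$, so $\xi$ must be small.

Condition \eqref{cond} was found by Prokhorenkov and Richardson \cite{pr}. They used it to prove an index formula, which is quoted in \cite{m1} and is not our subject. The proof of the concentration principle in \cite{m1} derives the $L^2$ bound from a Weitzenb\"ock formula for $D_s^*D_s$. It then proves a local energy inequality with cutoff functions and gains powers of $s$ by induction over nested regions, a step suggested by \'A.~Nagy. Finally it gains derivatives by differentiating the equation and applying interior elliptic estimates repeatedly. The papers \cite{n} and \cite{l} quote the result from \cite{m1}. Exponential decay was obtained later by Maridakis \cite[Proposition~2.3]{m2} and, for Dirac operators, by G.~Parker \cite{p}, who combines the Weitzenb\"ock formula with Green's function bounds. Of these tools we keep only the interior elliptic estimate, with no parameter in it, and the Sobolev embedding.

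The device of adding a variable is due to Agmon \cite{a1}, who used it for resolvent bounds. The ellipticity of $P$ is ellipticity with a parameter in the sense of Agranovich and Vishik \cite{av}, and rapid decay in the elliptic region is familiar in semiclassical analysis \cite{z}. We need neither theory. Our contribution is to observe that \eqref{cond} is an ellipticity condition, and that Agmon's device then gives the entire principle.

Section~\ref{sec2} contains the complete proof. The other two sections are supplements. Section~\ref{sec3} recovers exponential decay by the same method and determines exactly which pairs $(\sigma,\A)$ obey the principle. Section~\ref{sec4} treats examples, including the spinor pairs of \cite{m1} in dimension four.

\section{Concentration Principle from One Elliptic Estimate}
\label{sec2}

Let $(X,g)$ be a closed Riemannian $n$-manifold, and let $E$ and $F$ be real vector bundles over $X$ with metrics. All data and sections are smooth. We are given
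\begin{itemize}
\item a first order elliptic operator $D:\Gamma(E)\to\Gamma(F)$, whose symbol is defined by $D(f\xi)=\sigma(df)\xi+fD\xi$, and
\item a real-linear bundle map $\A:E\to F$.
\end{itemize}
For $s\in\R$ put $D_s=D+s\A$ and $\js=\max(1,|s|)$. For $\delta>0$ put
\[
Z_\A=\{x\in X : \ker\A_x\neq0\},\qquad \Omega(\delta)=\{x\in X:\dist(x,Z_\A)\ge\delta\},
\]
and let $U(\delta)=\{x:\dist(x,Z_\A)>\delta/2\}$, an open neighborhood of $\Omega(\delta)$. We write $\|\cdot\|_2$ for the norm of $L^2(X)$, and $H^j$ for the $L^2$ Sobolev spaces defined by a fixed connection $\nabla$.

We use two textbook facts.
\begin{itemize}
\item[(E)] \emph{Interior elliptic estimate} \cite[Chapter~5, Theorem~11.1]{t}. Let $Q$ be an elliptic differential operator of order $m\ge1$ between Hermitian bundles over a Riemannian manifold $Y$, and let $V\Subset V'\Subset Y$ be open. There is a constant $K$ such that, for all sections $w$,
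\[
\|w\|_{H^m(V)}\ \le\ K\big(\|Qw\|_{L^2(V')}+\|w\|_{L^2(V')}\big).
\]
\item[(S)] \emph{Sobolev embedding} \cite[Chapter~4]{t}. If $U\subset X$ is an open neighborhood of a compact set $\Omega$ and $j>\ell+1+n/2$, there is a constant $K$ such that $\|\xi\|_{C^{\ell,\alpha}(\Omega)}\le K\|\xi\|_{H^j(U)}$ for all sections $\xi$ and $0\le\alpha\le1$.
\end{itemize}

\begin{defn}[\cite{m1}]
The pair $(\sigma,\A)$ is a \emph{concentrating pair} if \eqref{cond} holds.
\end{defn}

Extend $D$ and $\A$ complex-linearly to $E\otimes_\R\cx$, ignoring any complex structure that $E$ and $F$ may already have, and pull everything back to $X\times\R$. With $t$ the coordinate on $\R$, consider
\[
P=D-i\A\,\partial_t\qquad\text{and its formal adjoint}\qquad P^*=D^*-i\A^*\partial_t .
\]
These operators do not depend on $s$. For sections $\xi$ and $\eta$ over $X$,
\begin{equation}
\label{modes}
P(e^{ist}\xi)=e^{ist}D_s\xi,\qquad P^*(e^{ist}\eta)=e^{ist}D_s^*\eta .
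\end{equation}

\begin{lemma}
\label{elliptic}
For a concentrating pair, $P$ and $P^*$ are elliptic on $(X\setminus Z_\A)\times\R$.
\end{lemma}

\begin{proof}
The symbol of $P$ at the covector $u+\tau\,dt$ is $p=\sigma(u)-i\tau\A$, and
\begin{equation}
\label{square}
p^*p\ =\ \sigma(u)^*\sigma(u)+\tau^2\A^*\A+i\tau\big(\A^*\sigma(u)-\sigma(u)^*\A\big).
\end{equation}
The last term vanishes by \eqref{cond}. The rest is positive definite over $X\setminus Z_\A$ when $(u,\tau)\ne0$. Since $D$ is elliptic, $E$ and $F$ have the same rank. Hence $p$ is invertible, and so is the symbol $-p^*$ of $P^*$.
\end{proof}

\begin{prop}
\label{estimate}
Let $(\sigma,\A)$ be a concentrating pair, let $\delta>0$, and let $m\ge1$ be an integer. There is a constant $K$ such that, for all $s\in\R$, $\xi\in\Gamma(E)$ and $j=0,\dots,m$,
\begin{equation}
\label{main}
\js^{m-j}\,\|\xi\|_{H^j(U(\delta))}\ \le\ K\Big(\|\underbrace{\cdots D_sD_s^*D_s}_{m\text{ factors}}\xi\|_2+\|\xi\|_2\Big).
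\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{elliptic}, the alternating product $Q=\cdots PP^*P$ of $m$ factors is elliptic of order $m$ on $Y=(X\setminus Z_\A)\times\R$. Apply (E) with
\[
w=e^{ist}\xi,\qquad V=U(\delta)\times(0,1),\qquad V'=U(\delta/2)\times(-1,2).
\]
By \eqref{modes}, the right side of (E) is at most $\sqrt3$ times the right side of \eqref{main}. The square of its left side is
\[
\sum_{a+b\le m}\|\nabla^a\partial_t^bw\|^2_{L^2(V)}
=\sum_{a+b\le m}s^{2b}\,\|\nabla^a\xi\|^2_{L^2(U(\delta))}
\ \ge\ \js^{2(m-j)}\|\xi\|^2_{H^j(U(\delta))}.
\]
Here we kept the terms with $a\le j$, taking $b=m-j$ if $|s|\ge1$ and $b=0$ otherwise.
\end{proof}

\begin{theorem}[Concentration Principle]
\label{CP}
Let $(\sigma,\A)$ be a concentrating pair, and fix $\delta>0$ and $C\ge0$. Let $s\ne0$, and let $\xi\in\Gamma(E)$ have $\|\xi\|_2=1$.
\begin{enumerate}
\item[(a)] If $\|D_s\xi\|_2^2\le C|s|$, then
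\[
\int_{\Omega(\delta)}|\xi|^2\,dv_g\ <\ \frac{C'}{|s|}.
\]
\item[(b)] If $D_s^*D_s\xi=\lambda\xi$ with $|\lambda|\le C|s|$, then for all integers $k,\ell\ge0$ and all $0\le\alpha\le1$,
\[
\|\xi\|_{C^{\ell,\alpha}(\Omega(\delta))}\ \le\ C'_{k,\ell}\,|s|^{-k/2}.
\]
\end{enumerate}
The constants $C'$ and $C'_{k,\ell}$ are independent of $s$, $\xi$ and $\lambda$.
\end{theorem}

\begin{proof}
The first norm on the right of \eqref{main} equals $\langle(D_s^*D_s)^m\xi,\xi\rangle^{1/2}$. It is at most $(C\js)^{m/2}$, for $m=1$ in case (a) and for every $m$ in case (b). For these $m$,
\[
\|\xi\|_{H^j(U(\delta))}\ \le\ K\,(C^{m/2}+1)\,\js^{\,j-m/2}.
\]
For (a), take $j=0$ and $m=1$. For (b), take $j>\ell+1+n/2$ and $m=2j+k$, and apply (S).
\end{proof}

\begin{rem}
Part (a) by itself already has a short proof in \cite{m1}, with an explicit constant that (E) does not supply. The saving here is that (b) takes no more work than (a). The estimate \eqref{main} is also stronger than the theorem. For instance, it gives (b) for every unit linear combination of eigensections with eigenvalues at most $C\js^{2-\varepsilon}$, where $0<\varepsilon\le 2$. The exponent $j-m/2$ is then replaced by $j-\varepsilon m/2$.
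\end{rem}

\section{Exponential Decay and a Converse}
\label{sec3}

Condition \eqref{cond} was used only in Lemma~\ref{elliptic}. For an arbitrary bundle map $\A$, set
\[
\Sigma_\A=\{x\in X:\ \sigma(u)-i\A_x\text{ is not invertible for some }u\in T_x^*X\}.
\]
Because $D$ is elliptic, this is the projection to $X$ of the compact set of unit covectors $(u,\tau)$ at which $\sigma(u)-i\tau\A$ is not invertible. So $\Sigma_\A$ is closed, and $P$ is elliptic exactly over its complement. Taking $u=0$ shows that $Z_\A\subset\Sigma_\A$. Lemma~\ref{elliptic} says that the two sets agree for a concentrating pair.

Unlike \eqref{cond}, ellipticity survives small perturbations. We may therefore conjugate by an exponential weight, as Combes and Thomas \cite{ct} and Agmon \cite{a2} do for Schr\"odinger operators. This recovers \cite[Proposition~2.3]{m2}.

\begin{prop}
\label{exp}
Suppose that $\Sigma_\A=Z_\A$. For each $\delta>0$ there is an $\varepsilon>0$ such that the eigensections in Theorem~\ref{CP}(b) satisfy
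\[
\|\xi\|_{C^{\ell,\alpha}(\Omega(\delta))}\ \le\ C'_\ell\, e^{-\varepsilon|s|},
\]
with $C'_\ell$ independent of $s$, $\xi$ and $\lambda$.
\end{prop}

\begin{proof}
Replacing $\A$ by $-\A$ if necessary, we may assume $s>0$. Let $U=U(\delta)$, and choose a smooth $\rho:X\to[0,1]$ supported in $U$ and equal to $1$ near $\Omega(\delta)$. By compactness we can fix $\kappa>0$ so small that
\[
R=\big(P^*-i\kappa\,\sigma(d\rho)^*\partial_t\big)\big(P+i\kappa\,\sigma(d\rho)\,\partial_t\big)
\]
is elliptic on $(X\setminus Z_\A)\times\R$. Since $D$ and $D^*$ have symbols $\sigma$ and $-\sigma^*$, the section $\eta=e^{\kappa s\rho}\xi$ satisfies
\[
R(e^{ist}\eta)\ =\ e^{ist}e^{\kappa s\rho}D_s^*D_s\xi\ =\ \lambda\,e^{ist}\eta .
\]
The proof of Proposition~\ref{estimate}, with $Q=R^m$, now gives
\begin{equation}
\label{weighted}
\js^{2m-j}\|\eta\|_{H^j(U)}\ \le\ K_m(\lambda^m+1)\|\eta\|_2,\qquad 0\le j\le 2m .
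\end{equation}

First take $m=1$ and $j=0$. As $0\le\lambda\le Cs$, there is an $s_0$ such that $\|\eta\|_{L^2(U)}\le\frac12\|\eta\|_2$ for $s\ge s_0$. Outside $U$ we have $\eta=\xi$, so $\|\eta\|_2\le2$ for these $s$. For $s\le s_0$ we have $\|\eta\|_2\le e^{\kappa s_0}$.

Next take $j=2m>\ell+1+n/2$. By \eqref{weighted} and (S), $\|\eta\|_{C^{\ell,\alpha}(\Omega(\delta))}=O(\js^m)$. Since $\xi=e^{-\kappa s}\eta$ near $\Omega(\delta)$, the claim holds with $\varepsilon=\kappa/2$.
\end{proof}

The usual wave packet construction shows that the hypothesis $\Sigma_\A=Z_\A$ cannot be weakened in Theorem~\ref{CP}.

\begin{prop}
\label{converse}
Let $\A$ be any bundle map. The conclusions of Theorem~\ref{CP} hold for all $\delta$ and $C$ if and only if $\Sigma_\A=Z_\A$.
\end{prop}

\begin{proof}
If $\Sigma_\A=Z_\A$, the conclusion of Lemma~\ref{elliptic} holds, and the rest of Section~\ref{sec2} applies unchanged.

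Otherwise choose $x\in\Sigma_\A\setminus Z_\A$, a covector $u$, and a complex vector $v\neq0$ with $(i\sigma_x(u)+\A_x)v=0$. In coordinates $y$ centered at $x$ and in a local frame, extend $u$ and $v$ to be constant. Let $\chi\ne0$ be a smooth real function supported in the unit ball. For large $s>0$, put $\chi_s(y)=\chi(\sqrt s\,y)$ and $\zeta=\chi_se^{isu\cdot y}v$. Then
\[
D_s\zeta\ =\ e^{isu\cdot y}\Big(s\chi_s\big(i\sigma_y(u)+\A_y\big)v+\sigma_y(d\chi_s)v+\chi_sDv\Big).
\]
Each term is supported in $|y|\le s^{-1/2}$. Each is $O(\sqrt s)$ there, the first because $(i\sigma_y(u)+\A_y)v=O(|y|)$. Since $\|\zeta\|_2^2$ is comparable to $s^{-n/2}$, we get $\|D_s\zeta\|_2^2\le C_0s\|\zeta\|_2^2$ with $C_0$ independent of $s$.

Let $\xi$ be whichever of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ has the larger norm, rescaled so that $\|\xi\|_2=1$. As $D_s$ is real, $\|D_s\xi\|_2^2\le2C_0s$. But if $\delta<\dist(x,Z_\A)$, then $\xi$ is supported in $\Omega(\delta)$ for all large $s$. So (a) fails.
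\end{proof}

\section{Examples}
\label{sec4}

The first example shows what complexification does to a conjugate-linear perturbation. The second is the spinor pair construction. The third is covered by Section~\ref{sec3} but violates \eqref{cond}.

\medskip

\noindent{\bf Example 1:} Taubes' operator on a line bundle over a Riemann surface \cite[Section~7]{ta} has the local form $D_sf=\bar\partial f+s\mu\bar f$. After complexification, $f$ and $\bar f$ are independent unknowns, and
\[
P=\begin{pmatrix}\bar\partial&-i\mu\,\partial_t\\ -i\bar\mu\,\partial_t&\partial\end{pmatrix}.
\]
Its symbol has determinant $\frac14(u_1^2+u_2^2)+\tau^2|\mu|^2$. Hence $\Sigma_\A=Z_\A=\mu^{-1}(0)$.

\medskip

\noindent{\bf Example 2:} \emph{Spinor-form pairs in dimension four} \cite[Section~5]{m1}. On a $\mathrm{Spin}^c$ four-manifold, let
\[
E=W^+\oplus\Lambda^1,\qquad F=W^-\oplus(\Lambda^0\oplus\Lambda^{2,+}),
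\]
and let $D$ be the direct sum of the Dirac operator and $d^*+\sqrt2\,d^+$. At a point, identify $\Lambda^1$ and $W^\pm$ with the quaternions so that a covector $u$ acts by left multiplication by $u$ on $W^+$, and by $-\bar u$ on $W^-$. Identify $(f,\theta)\in\Lambda^0\oplus\Lambda^{2,+}$ with the quaternion by which $f+\theta/\sqrt2$ acts on $W^+$. The symbol, and the perturbation attached in \cite{m1} to a spinor field $\psi\in\Gamma(W^+)$, become
\[
\sigma(u)(\varphi,b)=(u\varphi,\,-\bar ub),\qquad \A_\psi(\varphi,b)=(b\psi,\,-\varphi\bar\psi).
\]
The bilinear form
\[
\big\langle\sigma(u)(\varphi,b),\,\A_\psi(\varphi',b')\big\rangle=\langle u\varphi,b'\psi\rangle+\langle u\varphi',b\psi\rangle
\]
is symmetric, which is \eqref{cond}. Also $|\A_\psi v|=|\psi||v|$ for all $v\in E$. So the low eigensections concentrate along $\psi^{-1}(0)$.

\medskip

\noindent{\bf Example 3:} In Example~2, replace $\A_\psi$ by $\A=\A_\psi+\sigma(\gamma)$, where $\gamma$ is a real $1$-form with $|\gamma|\le\frac12|\psi|$. Condition \eqref{cond} fails wherever $\gamma\ne0$, because $\sigma(\gamma)^*\sigma(u)$ is skew and nonzero for $0\ne u\perp\gamma$. However, \eqref{square} applied to $\A_\psi$ gives
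\[
|(\sigma(u)-i\A)v|\ \ge\ \Big(\sqrt{|u|^2+|\psi|^2}-|\gamma|\Big)|v|\ \ge\ \tfrac12|\psi||v|.
\]
Thus $\Sigma_\A=Z_\A=\psi^{-1}(0)$, and Propositions~\ref{exp} and \ref{converse} give concentration along the zeros of $\psi$ at an exponential rate.

\begin{thebibliography}{AV}

\bibitem[A1]{a1} S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

\bibitem[A2]{a2} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[AV]{av} M.~S.~Agranovich and M.~I.~Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys \textbf{19} (1964), no.~3, 53--157.

\bibitem[CT]{ct} J.~M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

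\bibitem[L]{l} J.~Lee, \emph{Note on concentration via the conjugate-linear Hodge star operator}, Glas. Mat. \textbf{61(81)} (2026), 151--159; arXiv:2508.07622.

\bibitem[M1]{m1} M.~Maridakis, \emph{Spinor pairs and the concentration principle for Dirac operators}, arXiv:1510.07004.

\bibitem[M2]{m2} M.~Maridakis, \emph{A localization theorem for Dirac operators}, arXiv:2110.11654.

\bibitem[N]{n} \'A.~Nagy, \emph{Conjugate linear perturbations of Dirac operators and Majorana fermions}, arXiv:2110.05326.

\bibitem[P]{p} G.~J.~Parker, \emph{Concentrating Dirac operators and generalized Seiberg--Witten equations}, arXiv:2307.00694.

\bibitem[PR]{pr} I.~Prokhorenkov and K.~Richardson, \emph{Perturbations of Dirac operators}, J. Geom. Phys. \textbf{57} (2006), 297--321; arXiv:math/0307251.

\bibitem[Ta]{ta} C.~H.~Taubes, \emph{Counting pseudo-holomorphic submanifolds in dimension 4}, J. Differential Geom. \textbf{44} (1996), 818--893.

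\bibitem[Ty]{t} M.~E.~Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Applied Mathematical Sciences 115, Springer, 2011.

\bibitem[W]{w} E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\bibitem[Z]{z} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
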